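# The commutation relations on categorical Fock space, by expanding a 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore proved that the bosonic commutation relations hold for every strong symmetric monoidal functor from biproducts to tensor products. We give a short direct proof under the same hypotheses. The three terms of the main relation are values of a single function of a 2×2 matrix. Naturality makes this function additive in the first row and in the first column, and the relation follows by splitting one column and one row. The proof uses no bialgebra law, Leibniz rule, unit or counit.

## 1. The theorem

Composition is written from right to left, and associativity isomorphisms are suppressed.

Let $\mathcal S$ be a category with finite biproducts $\oplus$. Write $\Delta$, $\nabla$ and $s$ for the diagonal, codiagonal and swap of $\oplus$. As usual, parallel maps can be added, composition is bilinear, and maps between biproducts compose as matrices.

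Let $\otimes$ be a symmetric monoidal structure on $\mathcal S$, with unit $I$ and symmetry $\sigma$, such that

$$
0\otimes g=0,\qquad (f+f')\otimes g=f\otimes g+f'\otimes g. \tag{A}
$$

Every "category of spaces and linear maps" in the sense of Fiore [F] satisfies (A). His defining diagrams give $0_{X,X}\otimes1=0$ and $\nabla\otimes1=\pi_1\otimes1+\pi_2\otimes1$. Precomposing these with $0\otimes g$ and $\langle f,f'\rangle\otimes g$, respectively, gives (A).

A *Fock-space construction* is a strong symmetric monoidal functor $F:(\mathcal S,\oplus)\to(\mathcal S,\otimes)$. In particular, it has a natural isomorphism $\varphi:FX\otimes FY\to F(X\oplus Y)$ satisfying

$$
\varphi(\varphi\otimes1)=\varphi(1\otimes\varphi),\qquad \varphi\sigma=F(s)\varphi. \tag{M}
$$

Let $\eta_X:X\to FX$ and $\varepsilon_X:FX\to X$ be arbitrary natural transformations. Put $m=F(\nabla)\varphi$ and $d=\varphi^{-1}F(\Delta)$. The *creation* and *annihilation* maps are

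$$
c_X=m(\eta_X\otimes1):X\otimes FX\to FX,\qquad
a_X=(\varepsilon_X\otimes1)d:FX\to X\otimes FX.
$$

**Theorem** (Fiore [F, Theorem 1.16]). *At every object $A$,*

$$
ac=(\varepsilon\eta\otimes1)+(1\otimes c)(\sigma\otimes1)(1\otimes a), \tag{1}
$$

$$
c(1\otimes c)=c(1\otimes c)(\sigma\otimes1), \tag{2}
$$

$$
(1\otimes a)a=(\sigma\otimes1)(1\otimes a)a. \tag{3}
$$

## 2. Earlier proofs, and what is new

Fiore's proof of (1) has three stages.

First, he equips $FA$ with a unit $i:I\to FA$ and a counit $e:FA\to I$, and shows that it is a bialgebra [F, Lemmas 1.4 and 1.12]. In particular,

$$
dm=(m\otimes m)(1\otimes\sigma\otimes1)(d\otimes d). \tag{B}
$$

Second, with the help of a formula for $\varphi^{-1}$, he proves [F, Proposition 1.13 and Lemma 1.17]

$$
d\eta=\eta\otimes i+i\otimes\eta,\qquad
\varepsilon m=\varepsilon\otimes e+e\otimes\varepsilon,\qquad
e\eta=0,\qquad \varepsilon i=0. \tag{P}
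$$

Third, he expands $ac$ into four composites through $(FA)^{\otimes4}$ and simplifies each using (P) and the bialgebra laws. A separate diagram chase gives (2) and, dually, (3).

Vicary [V] proves the relations in a more restrictive setting. His argument for (1) is based on Fiore's, as recorded in [F].

The shortest other derivation I know is that of Cockett and Lemay [CL, Proposition 4.2]. They obtain the corresponding identity in a differential category from the Leibniz rule, the linear rule and the counit law. Those rules are axioms in their setting. Under the hypotheses above, the Leibniz rule must first be proved, and its usual derivation again goes through (B) and (P); see [F, Proposition 1.18] and [BCLS].

**What is new** is a proof that needs neither (B) nor (P), and has no four-term expansion. It never uses the isomorphism $F0\cong I$. It also obtains (2) and (3) from the same matrix notation. Section 4 shows that the argument for (1) still works in a setting where (B) is false.

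Two ingredients are borrowed. The observation that naturality of $\eta$ and $\varepsilon$ produces additivity is Fiore's [F, Lemma 1.17(1)]. He uses it to derive (P), whereas we apply it directly to the composite $ac$. Describing composites of $m$ and $d$ by matrices is familiar from the theory of PROPs [L]. No result from these papers is assumed below.

## 3. Proof of the theorem

### Notation

Write $A^n$ for the $n$-fold biproduct of $A$. For $n=1,2,3$, let $\varphi_n:(FA)^{\otimes n}\to F(A^n)$ be $1$, $\varphi$ and $\varphi(\varphi\otimes1)$, respectively. For a matrix $M:A^q\to A^p$, put

$$
\Gamma(M)=\varphi_p^{-1}F(M)\varphi_q.
$$

Thus $m=\Gamma(\nabla)$ and $d=\Gamma(\Delta)$. In this notation, functoriality of $F$, naturality of $\varphi$ and (M) give

$$
\Gamma(1)=1,\quad
\Gamma(MN)=\Gamma(M)\Gamma(N),\quad
\Gamma(M\oplus N)=\Gamma(M)\otimes\Gamma(N),\quad
\Gamma(s)=\sigma.
$$

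For the third rule, note that (M) gives $\varphi_{p+q}=\varphi(\varphi_p\otimes\varphi_q)$, and apply naturality of the outer $\varphi$.

### Relation (1)

For a 2×2 matrix $M:A^2\to A^2$, define

$$
T(M)=(\varepsilon\otimes1)\,\Gamma(M)\,(\eta\otimes1):\ A\otimes FA\to A\otimes FA.
$$

**Step 1: $T$ is additive in the first column and in the first row.** Let $M$ have columns $u,v:A\to A^2$ and rows $r,t:A^2\to A$, so that $M=\nabla(u\oplus v)=(r\oplus t)\Delta$. Naturality of $\varphi$, and then of $\eta$ or $\varepsilon$, gives

$$
\begin{aligned}
F(M)\,\varphi\,(\eta\otimes1)
&=F(\nabla)\,\varphi\,\big(F(u)\eta\otimes Fv\big)
=c_{A^2}\,(u\otimes Fv),\\
(\varepsilon\otimes1)\,\varphi^{-1}F(M)
&=\big(\varepsilon F(r)\otimes Ft\big)\,\varphi^{-1}F(\Delta)
=(r\otimes Ft)\,a_{A^2}.
\end{aligned}
$$

On the right, $u$ and $r$ stand outside $F$. So by (A), $T(M)$ is additive in $u$ for fixed $v$, is additive in $r$ for fixed $t$, and vanishes when $u=0$.

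**Step 2: each term of (1) is a value of $T$.** Since $dm=\Gamma(\Delta\nabla)$ and $\Gamma(1)=1$,

$$
ac=T\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\varepsilon\eta\otimes1=T\begin{pmatrix}1&0\\0&1\end{pmatrix}.
$$

In the remaining term, slide $\eta$ and $\varepsilon$ through $\sigma$ by naturality of $\sigma$:

$$
\begin{aligned}
(1\otimes c)(\sigma\otimes1)(1\otimes a)
&=(\varepsilon\otimes1)\,(1\otimes m)(\sigma\otimes1)(1\otimes d)\,(\eta\otimes1)\\
&=T\big((1\oplus\nabla)(s\oplus1)(1\oplus\Delta)\big)\\
&=T\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\end{aligned}
$$

The matrix product here is $(x,y)\mapsto(x,y,y)\mapsto(y,x,y)\mapsto(y,x+y)$.

**Step 3: expand.** Split the first column, and then the first row of the first summand:

$$
\begin{aligned}
T\begin{pmatrix}1&1\\1&1\end{pmatrix}
&=T\begin{pmatrix}1&1\\0&1\end{pmatrix}
+T\begin{pmatrix}0&1\\1&1\end{pmatrix}\\
&=T\begin{pmatrix}1&0\\0&1\end{pmatrix}
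+T\begin{pmatrix}0&1\\0&1\end{pmatrix}
+T\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\end{aligned}
$$

The middle term vanishes because its first column is zero. By Step 2, what remains is (1).

### Relations (2) and (3)

By the definitions of $c$ and $a$,

$$
c(1\otimes c)=\Gamma\begin{pmatrix}1&1&1\end{pmatrix}(\eta\otimes\eta\otimes1),\qquad
(1\otimes a)a=(\varepsilon\otimes\varepsilon\otimes1)\,\Gamma\begin{pmatrix}1\\1\\1\end{pmatrix}.
$$

Precompose the first map, or postcompose the second, with $\sigma\otimes1$. This factor slides past the two copies of $\eta$ or $\varepsilon$ and becomes $\Gamma(s\oplus1)$. It therefore exchanges two equal entries of the matrix and changes nothing. ∎

## 4. The argument does not depend on the bialgebra law

This section is not needed for the theorem. It shows that the proof of (1) does not use (B) implicitly.

Let $F$ be any endofunctor of $\mathcal S$, with natural transformations $\eta$ and $\varepsilon$ as before. Let

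$$
\varphi:FX\otimes FY\to F(X\oplus Y),\qquad
\psi:F(X\oplus Y)\to FX\otimes FY
$$

be natural transformations, not necessarily invertible. Define $m,d,c,a$ using $\psi$ in place of $\varphi^{-1}$. Assume only that

$$
(1\otimes\varphi)(\sigma\otimes1)(1\otimes\psi)=\psi\,F(s\oplus1)\,\varphi \tag{E}
$$

as endomorphisms of $FA\otimes F(A\oplus A)$. This is a variant of the Frobenius condition on monoidal functors [DP]. When $\psi=\varphi^{-1}$, it follows from (M).

**Proposition.** *Under these hypotheses,*

$$
ac=(\varepsilon\otimes1)\,\psi\varphi\,(\eta\otimes1)+(1\otimes c)(\sigma\otimes1)(1\otimes a).
$$

*Proof.* Put $T(M)=(\varepsilon\otimes1)\psi F(M)\varphi(\eta\otimes1)$. Steps 1 and 3 use only naturality and additivity, so they are unchanged. By definition, $ac=T(\Delta\nabla)$, and the first summand is the value of $T$ at the identity matrix. For the second summand, (E) and naturality give

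$$
\begin{aligned}
(1\otimes m)(\sigma\otimes1)(1\otimes d)
&=(1\otimes F\nabla)\,\psi\,F(s\oplus1)\,\varphi\,(1\otimes F\Delta)\\
&=\psi\,F\big((1\oplus\nabla)(s\oplus1)(1\oplus\Delta)\big)\,\varphi,
\end{aligned}
$$

which is what Step 2 requires. ∎

**Example.** Work with vector spaces over a field $k$. Put

$$
R=k[h]/(h^2),\qquad \omega=h\otimes1+1\otimes h,\qquad FX=R\otimes\operatorname{Sym}X.
$$

Identify $FX\otimes FY$ with $R\otimes R\otimes\operatorname{Sym}(X\oplus Y)$. Let $\varphi$ be induced by multiplication in $R$, and $\psi$ by the map $\delta(r)=(1\otimes r)\omega$.

On the $R$-factors, (E) reads $(1\otimes r)\delta(r')=\delta(rr')$, which is immediate. On the other factors it holds because $\operatorname{Sym}$ is strong symmetric monoidal.

Take $\eta(x)=1\otimes x$ and $\varepsilon(r\otimes p)=r(0)\,p_1$, where $p_1$ is the linear part of $p$. The first summand in the Proposition is then multiplication by $h$, so

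$$
ac=h\cdot\mathrm{id}+(1\otimes c)(\sigma\otimes1)(1\otimes a).
$$

Here (B) fails: evaluated at $1\otimes1$, it would give $\omega=\omega^2$, whereas $\omega^2=2h\otimes h\ne\omega$. The first identity of (P) also fails for $A\neq0$, since $d\eta(x)=\omega\cdot(\eta x\otimes1+1\otimes\eta x)$.
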